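\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\OA}{\mathfrak{OA}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ad}{\operatorname{ad}}

\title{\bf Closed ideals of the Onsager algebra and their quotients:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the closed ideals of the Onsager algebra and determine the
quotients by them, using the three eigenspaces of one inner derivation.
The classification stated by Date and Roan is false as printed: the closed
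ideals form nine families, and reciprocal polynomials give one of them.
We prove the corrected classification, and recover their structure theorems
for the quotients and the completions in full.
\end{abstract}

\section{Introduction}

The Onsager algebra $\OA$ is the complex Lie algebra with basis $A_m$
$(m\in\Z)$, $G_m$ $(m>0)$ and brackets
\begin{equation}\label{eq:OA}
[A_m,A_l]=4G_{m-l},\qquad [A_m,G_l]=2A_{m-l}-2A_{m+l},\qquad [G_m,G_l]=0,
\end{equation}
where $G_{-m}=-G_m$. It originates in Onsager's solution of the planar Ising
model \cite{O}. Davies \cite{Da} investigated its representations in
connection with the chiral Potts model, and Roan \cite{R} realized it inside
the loop algebra $L(\sll)$.

An ideal is called \emph{closed} when the quotient by it has zero center.
Date and Roan \cite[Theorem 2]{DR} (see also \cite[Theorem 1]{DR2}) state that
the non-zero closed ideals of $\OA$ are exactly the ideals
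$\I_P=\OA\cap P(t)L(\sll)$, where $P$ is a reciprocal polynomial with even
multiplicities at $t=\pm1$. They then determine the quotients $\OA/\I_P$. The
difficult case is $P=(t\pm1)^L$, which they treat by way of identities for
Stirling and Bernoulli numbers.

The ``only if'' half of their classification is false. With $e,f,h$ the usual
basis of $\sll$, put
\begin{equation}\label{eq:phi}
\varphi(A_m)=2h+2mf,\qquad \varphi(G_m)=2mf .
\end{equation}
This respects (\ref{eq:OA}): both sides of the first relation become
$8(m-l)f$, and both sides of the second become $-8lf$. The image $\C h+\C f$
has zero center, so $\ker\varphi$ is closed. Every $\I_P$ is stable under the
automorphism
\[
\tau:\ A_m\mapsto -A_m,\qquad G_m\mapsto G_m
\]
(see Sect.~2). But $\ker\varphi$ is not: it contains $G_1+A_0-A_1$, while
$\varphi(G_1-A_0+A_1)=4f$.

We therefore prove a corrected statement. Theorem~\ref{th:closed} lists all
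closed ideals, and Theorem~\ref{th:DR} shows that those of Date and Roan are
precisely the $\tau$-stable ones. Their results on the quotients and
completions \cite[Theorems 3--5]{DR} are proved with no added hypothesis, and
are extended to the remaining closed ideals. No result of \cite{DR} is used.

The closest earlier work is that of Elduque \cite{E}, who determined all ideals
of $\OA$. He uses a basis over a polynomial ring adapted to an action of Klein's
four group, places a given ideal between two standard ones, and analyzes the
submodules of their six-dimensional quotient. El-Cha\^ar \cite{EC} gives
detailed accounts of both approaches, and in her Sect.~4.3 determines the closed
ideals from Elduque's description. The ideals missing from \cite{DR} thus belong
to Elduque's list, and we claim no priority for them. We do not know whether the
conflict between the two classifications has been pointed out before.

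Our contribution is the proof. We use instead a basis of eigenvectors of
$\ad A_0$. Every ideal splits along this basis, so the classification comes down
to comparing the greatest common divisor and the least common multiple of two
polynomials. The basis itself is known. Date and Roan reach it, up to signs, in
their study of the completion at $t=1$ \cite[Sect.~5]{DR}. As a global basis it
is a normal form of the kind introduced by Lombardo and Sanders \cite{LS}, and
such a form was given for the Onsager algebra by Knibbeler, Lombardo and Veselov
\cite{KLV}. Local descriptions of quotients like those of Sects.~4 and 5 were
obtained for general automorphic Lie algebras in \cite{DKL}.

Sect.~2 sets up the basis, and Sect.~3 contains the classification. Sects.~4 and
5 describe the quotients away from $t=\pm1$ and at $t=\pm1$. In Sect.~6 we check
that the application to irreducible representations survives the correction.

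\medskip\noindent{\bf Notations.}
We have $[h,e]=2e$, $[h,f]=-2f$, $[e,f]=h$, and we write
$L(\sll)=\C[t,t^{-1}]\otimes\sll$ and $\sll[[u]]=\C[[u]]\otimes\sll$. The
involution $\theta$ of $\sll$ exchanges $e$ and $f$ and negates $h$; it gives the
involution $\hat\theta(p(t)y)=p(t^{-1})\theta(y)$ of $L(\sll)$. For an ideal $I$
of $\OA$ put
\[
Z(I)=\{Y\in\OA\mid [Y,\OA]\subset I\},
\]
so that $I$ is closed if and only if $Z(I)=I$. We allow $I=\OA$, and $1$ counts
as a monic polynomial. Throughout,
\[
x=\frac{t+t^{-1}}2,\qquad \lambda=\frac{t-t^{-1}}2,\qquad R=\C[x],\qquad
\Delta=\lambda^2=x^2-1 .
\]

\section{The Onsager Algebra over $\C[x]$}

The elements
\[
A_m=2t^me+2t^{-m}f\quad(m\in\Z),\qquad G_m=(t^m-t^{-m})h\quad(m>0)
\]
form a basis of the fixed subalgebra of $\hat\theta$ and satisfy (\ref{eq:OA}).
Following \cite{R}, we identify $\OA$ with this subalgebra. Put
\[
H=e+f,\qquad E=\tfrac12(h-e+f),\qquad F=\tfrac12(h+e-f),\qquad
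X_+=\lambda E,\qquad X_-=\lambda F .
\]
Then $H,E,F$ is a basis of $\sll$ with $[H,E]=2E$, $[H,F]=-2F$, $[E,F]=H$.

\begin{lemma}\label{lem:basis}
We have $\OA=RH\oplus RX_+\oplus RX_-$. The bracket is $R$-bilinear, and
\begin{equation}\label{eq:br}
[H,X_\pm]=\pm2X_\pm,\qquad [X_+,X_-]=\Delta H .
\end{equation}
\end{lemma}

\begin{proof}
Since $t^{\pm1}=x\pm\lambda$ and $\lambda^2\in R$, we have
$\C[t,t^{-1}]=R+\lambda R$. The substitution $t\mapsto t^{-1}$ acts by $+1$ on
$R$ and by $-1$ on $\lambda R$. Also $\theta$ fixes $H$ and negates $E$ and $F$.
So $\hat\theta$ fixes an element exactly when its $H$-coefficient lies in $R$ and
its $E$- and $F$-coefficients lie in $\lambda R$. The brackets follow from those
of $H,E,F$.
\end{proof}

The automorphism $\tau$ is the restriction of the $\C[t,t^{-1}]$-linear map
$e\mapsto-e$, $f\mapsto-f$, $h\mapsto h$. It therefore preserves
$\OA\cap P(t)L(\sll)$ for every polynomial $P$. It negates $H$ and exchanges
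$X_+$ and $X_-$.

\section{Ideals and Closed Ideals}

\begin{lemma}\label{lem:ideals}
The ideals of $\OA$ are the subspaces $I=VH\oplus J_+X_+\oplus J_-X_-$, where
$J_\pm$ are ideals of $R$ and $V$ is a linear subspace of $R$ such that
\begin{equation}\label{eq:cond}
\Delta(J_++J_-)\ \subset\ V\ \subset\ J_+\cap J_- .
\end{equation}
For such an ideal, $Z(I)=(J_+\cap J_-)H\oplus J_+X_+\oplus J_-X_-$.
\end{lemma}

\begin{proof}
The summands in Lemma~\ref{lem:basis} are the eigenspaces of $\ad H$ for the
eigenvalues $0,2,-2$. An ideal is stable under $\ad H$, so it has the displayed
form for some linear subspaces $V,J_\pm$ of $R$. By (\ref{eq:br}), a subspace of
this form is an ideal if and only if
\[
RJ_\pm\subset J_\pm,\qquad RV\subset J_\pm,\qquad \Delta RJ_\pm\subset V .
\]
This is the first assertion.

Let $Y=pH+q_+X_++q_-X_-$. If $Y\in Z(I)$, then $[H,Y]=2q_+X_+-2q_-X_-$ lies in
$I$, so $q_\pm\in J_\pm$. When $q_\pm\in J_\pm$ we have $Y\equiv pH$ modulo $I$,
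and $[pH,\OA]=pRX_+\oplus pRX_-$ is contained in $I$ exactly when
$p\in J_+\cap J_-$.
\end{proof}

\begin{theorem}\label{th:closed}
The non-zero closed ideals of $\OA$ are exactly the subspaces
\[
I(g,d_+,d_-)=g\,\bigl(d_+d_-RH\oplus d_+RX_+\oplus d_-RX_-\bigr),
\]
where $g,d_+,d_-\in R$ are monic and $d_+d_-$ divides $x^2-1$. The ideal
determines the triple $(g,d_+,d_-)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ideals}, closed means $V=J_+\cap J_-$. So the closed ideals
correspond to the pairs of ideals $J_\pm$ of $R$ with
$\Delta(J_++J_-)\subset J_+\cap J_-$. If one of the two is zero, then so is the
other, and $I=0$. Otherwise we can write uniquely $J_\pm=gd_\pm R$, with
$g,d_\pm$ monic and $d_+,d_-$ coprime. Then $J_++J_-=gR$ and
$J_+\cap J_-=gd_+d_-R$, so the condition reads $d_+d_-\mid\Delta$. This
divisibility already implies that $d_+,d_-$ are coprime, as $\Delta$ has simple
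roots.
\end{proof}

Each of the factors $x-1$, $x+1$ goes into $d_+$, into $d_-$, or into neither.
Hence there are nine closed ideals for every $g$.

We now translate into the variable $t$. A monic $P\in\C[t]$ is
\emph{reciprocal} if $P(t)=\pm t^{\deg P}P(t^{-1})$. Put
$\I_P=\OA\cap P(t)L(\sll)$. Because $P(t^{-1})$ is a unit multiple of $P(t)$ in
$\C[t,t^{-1}]$, this agrees with the definition in \cite{DR}. For $a\in\C^*$ put
$U_a=(t-a)(t-a^{-1})$ if $a\ne\pm1$, and $U_a=t-a$ if $a=\pm1$. The roots of a
reciprocal polynomial are non-zero, and $a,a^{-1}$ have the same multiplicity, so
\begin{equation}\label{eq:P}
P=(t-1)^L(t+1)^K\prod_jU_{a_j}^{m_j},\qquad a_j\ne\pm1,
\end{equation}
with distinct numbers $c_j=(a_j+a_j^{-1})/2$. The two variables are related by
\begin{equation}\label{eq:xt}
2t(x-c)=(t-a)(t-a^{-1}),\qquad c=\frac{a+a^{-1}}2 .
\end{equation}

\begin{lemma}\label{lem:dict}
For $P$ as in {\rm(\ref{eq:P})}, let
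\[
g=(x-1)^{\lfloor L/2\rfloor}(x+1)^{\lfloor K/2\rfloor}\prod_j(x-c_j)^{m_j},
\qquad
\delta=(x-1)^{L-2\lfloor L/2\rfloor}(x+1)^{K-2\lfloor K/2\rfloor}.
\]
Then $\I_P=g\,(\delta RH\oplus RX_+\oplus RX_-)$.
\end{lemma}

\begin{proof}
The element $pH+q_+X_++q_-X_-$ lies in $\I_P$ if and only if $P$ divides $p$,
$\lambda q_+$ and $\lambda q_-$ in $\C[t,t^{-1}]$. By (\ref{eq:xt}), the order of
an element of $R$ at $t=a$ equals its order at $x=c$ if $a\neq\pm1$, and is twice
that order if $a=\pm1$. The only zeros of $\lambda$ are simple ones at $t=\pm1$.
So the condition at $a_j^{\pm1}$ is that $(x-c_j)^{m_j}$ divides $p,q_+,q_-$. The
condition at $t=1$ is
\[
2\ord_{x=1}p\ge L,\qquad 2\ord_{x=1}q_\pm+1\ge L,
\]
that is, $\ord_{x=1}p\ge\lceil L/2\rceil$ and
$\ord_{x=1}q_\pm\ge\lfloor L/2\rfloor$. The point $t=-1$ is treated in the same
way.
\end{proof}

\begin{theorem}\label{th:DR}
{\rm(i)} The ideal $\I_P$ of a reciprocal polynomial $P$ is closed if and only if
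the multiplicities of $P$ at $t=1$ and $t=-1$ are even.

{\rm(ii)} For a closed ideal $I=I(g,d_+,d_-)$ the following are equivalent:
\begin{itemize}
\item[\rm(a)] $I=\I_P$ for some reciprocal polynomial $P$;
\item[\rm(b)] $d_+=d_-=1$, that is, $I=g\,\OA$;
\item[\rm(c)] $\tau(I)=I$;
\item[\rm(d)] $\dim\OA/I$ is divisible by $3$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:ideals} and \ref{lem:dict}, $Z(\I_P)=g\,\OA$, which equals
$\I_P$ if and only if $\delta=1$. This gives (i) and (a)$\Rightarrow$(b). For the
converse take $P=(2t)^{\deg g}g(x)$, and use (\ref{eq:xt}) and
Lemma~\ref{lem:dict}. Next, $\tau$ exchanges the coprime polynomials $d_+$ and
$d_-$, so (b)$\Leftrightarrow$(c). Finally,
$\dim\OA/I=3\deg g+2\deg(d_+d_-)$ and $\deg(d_+d_-)\le2$, so
(b)$\Leftrightarrow$(d).
\end{proof}

\begin{remark}
The kernel of the map (\ref{eq:phi}) is $I(1,1,x-1)$. It shows where the proof of
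\cite[Theorem 2]{DR} fails. That proof maximizes a degree among polynomials
reduced modulo $P$, and then compares it with the degree of a polynomial which has
not been reduced. For $\ker\varphi$ one has there $P=(t-1)^2$, and
$G_1+A_0-A_1$ is a maximizing element. The argument would make $t^2-t^{-2}$
divisible by $(t-1)^2$, which it is not.
\end{remark}

We end this section by reducing the study of quotients to one point at a time.
For $c\in\C$ put $R_c=\C[[x-c]]$, and let
\[
M_c=R_cH\oplus R_cX_+\oplus R_cX_-
\]
be the Lie algebra over $R_c$ with brackets (\ref{eq:br}). It contains $\OA$. For
an ideal $I$ of $\OA$, the $R_c$-span $I_c$ of $I$ is an ideal of $M_c$.

\begin{lemma}\label{lem:CRT}
If an ideal has the form $I=p_0RH\oplus p_+RX_+\oplus p_-RX_-$ with non-zero
$p_0,p_\pm\in R$, then the natural Lie homomorphism
\[
\OA/I\longrightarrow\prod_{c\in\C}M_c/I_c
\]
is an isomorphism. Only finitely many factors are non-zero.
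\end{lemma}

\begin{proof}
On each of the three summands it is the isomorphism
$R/pR\simeq\prod_cR_c/pR_c$ of the Chinese remainder theorem.
\end{proof}

The lemma applies to every non-zero closed ideal and to every $\I_P$. As in
\cite{DR}, put
\[
\OA_{a,L}=\OA/\I_{U_a^L},\qquad
\widehat{\OA}_a=\varprojlim_L\OA_{a,L},\qquad
\widehat{\OA}_a^L=\ker\bigl(\widehat{\OA}_a\to\OA_{a,L}\bigr).
\]
By Lemma~\ref{lem:dict}, the only possible non-zero factor of $\OA_{a,L}$ is the
one at $c=(a+a^{-1})/2$. Comparing factors gives, for $P$ as in (\ref{eq:P}),
\[
\OA/\I_P\simeq\OA_{1,L}\times\OA_{-1,K}\times\prod_j\OA_{a_j,m_j}.
\]

\section{The Quotients at a Point $a\neq\pm1$}

\begin{theorem}\label{th:generic}
Let $a\in\C^*$, $a\ne\pm1$. Taylor expansion in $u=t-a$ induces isomorphisms
\[
\OA_{a,L}\simeq(\C[u]/u^L\C[u])\otimes\sll,\qquad
\widehat{\OA}_a\simeq\sll[[u]],\qquad
\widehat{\OA}_a^L\simeq u^L\sll[[u]] .
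\]
\end{theorem}

\begin{proof}
Let $c=(a+a^{-1})/2$. By (\ref{eq:xt}), $x-c$ has order one in $u$, so Taylor
expansion identifies $R_c$ with $\C[[u]]$. Since $\lambda$ is a unit of this
ring, it identifies $M_c$ with $\sll[[u]]$. By Lemma~\ref{lem:dict}, the ideal
$(\I_{U_a^L})_c=(x-c)^LM_c$ becomes $u^L\sll[[u]]$. Lemma~\ref{lem:CRT} gives the
first isomorphism. It is compatible with the projections as $L$ varies, and the
other two follow by passing to the limit.
\end{proof}

\section{The Quotients at the Points $a=\pm1$}

Let $a=c=\pm1$. Now $\lambda$ is a local coordinate at $t=a$, and
$\lambda^2=(x-c)(x+c)$ has order one in $x-c$. So expansion in $\lambda$
identifies $R_c$ with $\C[[\lambda^2]]$, and $M_c$ with
\[
S=\C[[\lambda^2]]H\oplus\lambda\C[[\lambda^2]]E\oplus\lambda\C[[\lambda^2]]F
\ \subset\ \sll[[\lambda]] .
\]
The automorphism $(H,E,F)\mapsto(h,e,f)$ of $\sll$ turns $S$ into the algebra
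denoted $\sll\langle\langle\lambda\rangle\rangle$ in \cite{DR}. Put
$S^L=S\cap\lambda^L\sll[[\lambda]]$. The elements
\[
H_j=\lambda^{2j}H,\qquad E_j=\lambda^{2j+1}E,\qquad F_j=\lambda^{2j+1}F
\qquad(j\ge0)
\]
form a topological basis of $S$, and satisfy
\begin{equation}\label{eq:HEF}
\begin{gathered}
{}[H_j,E_k]=2E_{j+k},\qquad [H_j,F_k]=-2F_{j+k},\qquad [E_j,F_k]=H_{j+k+1},\\
{}[H_j,H_k]=[E_j,E_k]=[F_j,F_k]=0 .
\end{gathered}
\end{equation}

Let $I$ be as in Lemma~\ref{lem:CRT}, and let $n_0,n_+,n_-$ be the orders of
$p_0,p_+,p_-$ at $c$. Then $M_c/I_c$ is the algebra $Q(n_0,n_+,n_-)$ with basis
\[
H_j\ \ (0\le j<n_0),\qquad E_j\ \ (0\le j<n_+),\qquad F_j\ \ (0\le j<n_-)
\]
and brackets (\ref{eq:HEF}), where a symbol with an index out of range is read as
zero. This algebra is solvable, because $[S,S]\subset S^1$,
$[S^i,S^j]\subset S^{i+j}$, and $S^N\subset I_c$ for large $N$.

\begin{theorem}\label{th:special}
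Let $a=\pm1$. Expansion in $\lambda$ at $t=a$ induces isomorphisms
\[
\OA_{a,L}\simeq S/S^L=Q\bigl(\lceil L/2\rceil,\lfloor L/2\rfloor,
\lfloor L/2\rfloor\bigr),\qquad
\widehat{\OA}_a\simeq S,\qquad \widehat{\OA}_a^L\simeq S^L .
\]
In particular $\OA_{a,L}$ is solvable of dimension $L+\lfloor L/2\rfloor$, and
$\OA_{a,2l}$ has the basis $H_j,E_j,F_j$ $(0\le j<l)$ with the relations
{\rm(\ref{eq:HEF})}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dict}, the ideal $\I_{U_a^L}$ has $n_0=\lceil L/2\rceil$ and
$n_\pm=\lfloor L/2\rfloor$. The conditions $j\ge n_0$ and $j\ge n_\pm$ mean
$2j\ge L$ and $2j+1\ge L$ respectively, so $(\I_{U_a^L})_c=S^L$. Apply
Lemma~\ref{lem:CRT}, and pass to the limit using $S=\varprojlim S/S^L$.
\end{proof}

We can now read off the quotient by any non-zero closed ideal.

\begin{theorem}\label{th:quot}
Let $I=I(g,d_+,d_-)$, and let $n_c$ be the multiplicity of $c$ as a root of $g$.
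Then
\[
\OA/I\ \simeq\ Q_1\times Q_{-1}\times
\prod_{c\ne\pm1}(\C[u]/u^{n_c}\C[u])\otimes\sll ,
\]
where, for $c=\pm1$,
\[
Q_c=\begin{cases}
Q(n_c,n_c,n_c)&\text{if } d_+(c)d_-(c)\ne0,\\
Q(n_c+1,n_c+1,n_c)&\text{if } d_+(c)=0,\\
Q(n_c+1,n_c,n_c+1)&\text{if } d_-(c)=0.
\end{cases}
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:CRT} with $p_0=gd_+d_-$ and $p_\pm=gd_\pm$. For $c\ne\pm1$
the $d_\pm$ are units of $R_c$, so $I_c=(x-c)^{n_c}M_c$, and the factor was
computed in Theorem~\ref{th:generic}. For $c=\pm1$ the three cases list the
orders of $p_0,p_+,p_-$ at $c$.
\end{proof}

\section{Irreducible Representations}

In \cite{DR} the classification of closed ideals is used to recover the
irreducible representations found in \cite{Da,R}. The additional closed ideals do
not affect the outcome.

\begin{proposition}
Let $\rho:\OA\to\mathfrak{sl}(W)$ be a non-zero irreducible representation of
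finite dimension. Then $\ker\rho=\I_P$ with $P=U_{a_1}\cdots U_{a_n}$, where
$a_j\ne\pm1$ and $a_j\ne a_k^{\pm1}$ for $j\ne k$. Moreover $\rho$ is a tensor
product of irreducible $\sll$-modules pulled back by the evaluations at
$t=a_1,\dots,a_n$.
\end{proposition}

\begin{proof}
A non-zero subalgebra of $\mathfrak{sl}(W)$ acting irreducibly on $W$ is
semisimple \cite[Sect.~19.1]{H}. Hence $\ker\rho$ is a non-zero closed ideal
$I(g,d_+,d_-)$, and its quotient has no non-zero solvable ideal. In
Theorem~\ref{th:quot} this forces $Q_1=Q_{-1}=0$, so $d_\pm=1$ and
$g(\pm1)\neq0$. It also forces $n_c\le1$, since otherwise $u^{n_c-1}\sll$ would
be an abelian ideal. Thus $\ker\rho$ has the stated form by
Lemma~\ref{lem:dict}, and by Theorem~\ref{th:generic} with $L=1$ the evaluations
identify $\OA/\ker\rho$ with $\sll^{\,n}$. The finite-dimensional irreducible
modules of $\sll^{\,n}$ are the tensor products of irreducible modules of its
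factors.
\end{proof}

\end{document}
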